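\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}

\title{Excited random walks on trees and electrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an excited random walk with bounded elliptic cookie stacks on an arbitrary locally finite tree is transient if and only if the Markov chain with the same ruin probabilities is transient. The cookies may push in any direction and vary from vertex to vertex, the underlying walk may be biased, and the degrees need not be bounded. In particular, if the underlying walk is simple and the total drift along every edge is $\delta$, then the excited walk has the same type as the network with conductances $n^{\delta}$ at level $n$. This decides the critical case in a recent theorem of Mills and Nguyen and extends that theorem to drifts of both signs. We also decide the critical case for digging random walks on every tree.
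\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and notation}
Excited random walk goes back to Benjamini and Wilson \cite{BW}. Volkov \cite{Vol} considered it on trees, and Zerner \cite{Zer} developed the version with several cookies per site on $\Z$. We work in the following setting.

Let $T$ be an infinite locally finite tree with root $o$. We write $v^-$ for the parent of $v$, $|v|$ for its distance from $o$, and $T_n=\{v:|v|=n\}$. We write $u\le v$ if $u$ lies on the path from $o$ to $v$, and $x\wedge y$ for the last common ancestor of $x$ and $y$. It is convenient to give the root a parent $o^-\notin T$, from which the walk always steps back to $o$. If the root carries no cookies, this only inserts trivial excursions into the walk.

The edge $\{v^-,v\}$ has a resistance $r(v)>0$, with $r(o)=1$. Let $\pi$ be the transition matrix of the random walk on this network. A \emph{cookie environment} $\om$ assigns to every $v\in T$ and $j\ge1$ a probability vector $\om(v,j,\cdot)$ on the neighbours of $v$. The excited random walk $X$ starts at $o$ and moves according to
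\[
\PP_\om(X_{n+1}=u\mid X_0,\dots,X_n)=\om\big(X_n,\#\{i\le n:X_i=X_n\},u\big).
\]
The environment may be random. We denote its law by $P$, the corresponding expectation by $E$, and the annealed measure by $\PP=E[\PP_\om]$.

Throughout the paper we fix $M\in\N$, $\kappa\in(0,1)$ and $K\ge1$, and make four assumptions: independence, boundedness, ellipticity and bounded ratios.
\begin{equation*}
\mbox{The stacks $\om(v,\cdot,\cdot)$, $v\in T$, are independent under $P$.}\tag{IND}
\end{equation*}
\begin{equation*}
\mbox{$P$-a.s., $\om(v,j,\cdot)=\pi(v,\cdot)$ for all $v$ and all $j>M$.}\tag{BD}
\end{equation*}
\begin{equation*}
\mbox{\begin{tabular}{l}
There are deterministic $b(v)\in\{0,\dots,M\}$, with $b(o)=0$,\\
such that $P$-a.s.\ $\om(v,j,v^-)=1$ for $j\le b(v)$\\
and $\om(v,j,\cdot)\ge\kappa\,\pi(v,\cdot)$ for $j>b(v)$.
\end{tabular}}\tag{ELL}
\end{equation*}
\begin{equation*}
\mbox{$K^{-1}\le r(v)/r(v^-)\le K$ for all $v\ne o$.}\tag{BR}
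\end{equation*}
The stacks need not be identically distributed, so deterministic environments are included. The case $b\equiv0$ is uniform ellipticity relative to $\pi$. The case in which $b(v)=M$ for $v\neq o$ and the root has no cookies is the \emph{$M$-digging walk}. Assumption (BR) holds for the simple random walk, $r\equiv1$, and for the $\lambda$-biased walk, $r(v)=\lambda^{-|v|}$, whatever the degrees are.

The walk is \emph{recurrent} if it visits every vertex infinitely often, and \emph{transient} if it visits every vertex finitely often. The letters $c,C$ denote positive constants that depend only on $M,\kappa,K$ and on parameters shown as subscripts. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Background and main results}
On $\Z$, the type of an excited random walk is decided by the expected total drift per site. This was proved by Zerner \cite{Zer} for positive cookies, and by Kosygina and Zerner \cite{KZ} for bounded i.i.d.\ stacks with cookies of both signs. On a regular tree with identical stacks, Basdevant and Singh \cite{BS} found an exact criterion in terms of the spectral radius of a matrix.

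On general trees less is known. Collevecchio, Kious and Sidoravicius \cite{CKS} introduced the branching-ruin number
\[
\mathrm{br}_r(T)=\sup\Big\{\gamma>0:\ \inf_{\Pi}\sum_{v\in\Pi}|v|^{-\gamma}>0\Big\},
\]
where $\Pi$ runs over cutsets, together with a percolation method for self-interacting walks. The method was applied to digging walks by Collevecchio, Huynh and Kious \cite{CHK}, and to walks with one cookie per vertex by Huynh \cite{Huy} and by Le and Nguyen \cite{LN}. In these models the ruin probabilities are explicit products, which is no longer so for general stacks.

The closest result to ours is due to Mills and Nguyen \cite{MN}. They take $r\equiv1$ and let the $j$-th cookie at $v\ne o$ give weight $1+\alpha_j\deg(v)$ to the parent and weight $1$ to each child, where $\alpha_j\ge0$. With $D=\sum_{j\le M}\alpha_j/(1+\alpha_j)$, they prove transience if $\mathrm{br}_r(T)>1+D$ and recurrence if $\mathrm{br}_r(T)<1+D$.

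These criteria leave out the critical trees. Huynh \cite{Huy} raises the question of the critical case for the digging walk, and answers it for superperiodic trees of finite growth rate. The criteria also leave out general stacks that push away from the root, vary over the tree, or sit on top of a biased walk. Our main theorem treats all of these cases at once.

To state it, \emph{restrict} the walk to a subtree containing $o^-$ and $o$ by cancelling every step that leaves the subtree. A cancelled step still uses up a cookie. Define the \emph{ruin probability}
\[
\psi(v)=\PP\big(\text{the walk restricted to the path from $o^-$ to $v$ hits $v$ before $o^-$}\big).
\]
Suppose that $R:T\to(0,\infty)$ increases along rays, and put $R(o^-)=0$. Let $\Cp(R)$ be the effective conductance from $o^-$ to infinity in the network with resistances $R(v)-R(v^-)$. This network is transient if and only if $\Cp(R)>0$. For $R=1/\psi$, its random walk is the nearest neighbour Markov chain whose ruin probabilities are $\psi$.

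\begin{theorem}[Exact criterion for transience]\label{thm:main}
We have
\[
\PP(X\text{ never visits }o^-)\asymp\Cp(1/\psi).
\]
The walk $X$ is a.s.\ transient if $\Cp(1/\psi)>0$, and a.s.\ recurrent otherwise.
\end{theorem}

The theorem reduces the problem to a one dimensional computation, which need only be done up to constants. When $r\equiv1$, the answer is expressed through the \emph{expected total drift} along the edge from $v$ to its child $w$,
\[
\delta(w)=E\Big[\sum_{j=1}^M\big(\om(v,j,w)-\om(v,j,v^-)\big)\Big].
\]

\begin{theorem}[Constant drift]\label{thm:const}
Let $r\equiv1$, and suppose that $\delta(v)=\delta\in\mathbb R$ whenever $|v|\ge2$. Then
\[
1/\psi(v)\asymp\sum_{k=1}^{|v|+1}k^{-\delta}.
\]
Hence $X$ is transient if and only if the network with conductances $(1+|v|)^{\delta}$ is transient.
\end{theorem}

On a half line this gives the familiar condition $\delta>1$. The model of \cite{MN} satisfies our assumptions with $\delta=-D$. Both types occur at the critical value $\mathrm{br}_r(T)=1-\delta$. Indeed, on a spherically symmetric tree the criterion reads $\sum_n n^{-\delta}/|T_n|<\infty$. So if $\delta\le1$ and $|T_n|$ is of order $n^{1-\delta}(\log n)^\beta$, the walk is transient exactly when $\beta>1$.

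If the cookies are given by weights that do not depend on the degree, as in \cite{Huy}, then the drift varies from edge to edge. The next theorem allows any such variation below the value $1$.

\begin{theorem}[Varying drift]\label{thm:vary}
Let $r\equiv1$, and suppose that $\delta(v)\le\delta_0<1$ whenever $|v|\ge2$. Put
\[
\mathfrak c(v)=\exp\Big(\sum_{o<u\le v}\frac{\delta(u)}{|u|}\Big).
\]
Then $\psi(v)\asymp\mathfrak c(v)/(1+|v|)$, with constants depending also on $\delta_0$. The walk $X$ is transient if and only if the network with conductances $\mathfrak c(v)$ is transient.
\end{theorem}

Finally, we answer the question about critical digging walks.

\begin{cor}[Digging walks]\label{cor:dig}
Let $R(v)=\sum_{u\le v}r(u)$. The $M$-digging walk is transient if and only if $\Cp(R^{M+1})>0$. In particular, for $\lambda<1$ and on every tree, the $M$-digging walk with bias $\lambda$ has the same type as the $\lambda^{M+1}$-biased random walk.
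\end{cor}

Theorem \ref{thm:main} is an analogue of Lyons' capacity criterion for percolation \cite{Lyo}. As in \cite{CKS,MN}, we view an excursion of the walk as a dependent percolation cluster. Along a ray, the numbers of edge crossings form a branching process with migration in a varying environment. In our generality its survival probability has no regular asymptotics, so we prove two inequalities of Harnack type instead. The first says that the process, given survival, lives on a single scale. The second says that its survival probability is a doubling function of the initial population.

\subsection{Structure of the paper}
In Section \ref{sec:arrows} we express the walk through arrows and crossing numbers. In Section \ref{sec:cookies} we describe the law of the arrows and prove a 0-1 law. Section \ref{sec:bp} contains the two Harnack inequalities. In Section \ref{sec:criterion} we prove Theorem \ref{thm:main}. In Section \ref{sec:ruin} we estimate the ruin probabilities and deduce the other results. Section \ref{sec:remarks} lists some remarks and open problems.

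\section{The combinatorial part: arrows}\label{sec:arrows}

An \emph{arrow environment} gives, for each $v\in T$ and $j\ge1$, a neighbour $a(v,j)$ of $v$. The walk moves to $a(v,j)$ on its $j$-th visit to $v$. We assume that every neighbour of $v$ occurs infinitely often in $a(v,\cdot)$. Then the walk is either recurrent or transient. We also assume that the first $b(v)$ arrows at $v$ point to $v^-$, and call these arrows \emph{forced}.

On $\Z$, arrow environments were studied by Holmes and Salisbury \cite{HS}. Amir and Orenshtein \cite{AO} let $k$ walkers share one arrow environment, and related their escape to the survival of a process of crossing numbers. We use this description for the first $k$ excursions from $o^-$, regarded as $k$ walkers released in turn. On regular trees the resulting process appears in \cite{BS}.

Let $w$ be a child of $v$. For $z\ge1$, let $S_w(z)$ be the number of arrows at $v$ that point to $w$ and precede the $z$-th unforced arrow pointing to $v^-$. Put $S_w(0)=0$. For $k\ge1$, let $F_w(k)$ be the number of unforced arrows at $v$ that point to $v^-$ and precede the $k$-th arrow pointing to $w$. Both functions are nondecreasing and tend to infinity, and
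\begin{equation}\label{eq:duality}
S_w(z)\ge k\quad\Longleftrightarrow\quad z\ge1+F_w(k).
\end{equation}
Define recursively
\begin{equation}\label{eq:rec}
W^k(o)=k,\qquad Z^k(v)=\big(W^k(v)-b(v)\big)_+,\qquad W^k(w)=S_w\big(Z^k(v)\big).
\end{equation}
Thus $W^k(w)$ counts the arrows to $w$ that precede the $W^k(v)$-th arrow to $v^-$, forced or not. We omit the superscript when $k=1$.

\begin{lemma}\label{lem:cross}
Restrict the walk to a subtree containing $o^-$ and $o$. For $v\ne o$ in the subtree, let $U(v)$ be the number of steps from $v^-$ to $v$ before the $k$-th visit to $o^-$, or the total number if there is no such visit. Then $U(v)\le W^k(v)$, with equality if the $k$-th visit takes place.

The walk on $T$ visits $o^-$ at least $k$ times if and only if $\{v:Z^k(v)>0\}$ is finite.
\end{lemma}

\begin{proof}
Count the start as an entrance to $o$. Then $U(o)\le k$, with equality if the $k$-th visit takes place. A walk that enters $v$ from $v^-$ at most $z$ times uses no arrow at $v$ beyond the $z$-th one pointing to $v^-$. This gives the inequality by induction on $|v|$.

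At the time of the $k$-th visit to $o^-$, the walk has stepped from $v$ to $v^-$ exactly $U(v)$ times, and the last arrow used at $v$, if any, points to $v^-$. This gives the equality, again by induction.

Now take the whole tree. If the $k$-th visit takes place, only finitely many $W^k(v)$ are positive. If it does not, then $\sum_vU(v)=\infty$. Since each $W^k(v)$ is finite, infinitely many of them are then positive. Finally, by \eqref{eq:rec} and local finiteness, $\{W^k>0\}$ is finite exactly when $\{Z^k>0\}$ is.
\end{proof}

\section{The probabilistic part: cookies}\label{sec:cookies}

Given $\om$, sample the arrows $a(v,j)$ independently with laws $\om(v,j,\cdot)$. The walk that follows them is the excited random walk, and the assumptions of Section \ref{sec:arrows} hold a.s. Under $\PP$, the sequences $a(v,\cdot)$ at different vertices are independent. By (ELL),
\begin{equation}\label{eq:minor}
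\text{the law of the unforced arrows at $v$ is at least }\kappa^M\,\pi(v,\cdot)^{\otimes\N}.
\end{equation}

Let $w$ be a child of $v$. Among the first $M$ arrows at $v$, let $N_w$ be the number pointing to $w$, and let $N'_v$ be the number of unforced ones pointing to $v^-$. Define $S_w^+$ and $F_w^+$ like $S_w$ and $F_w$, but using only the arrows $a(v,j)$ with $j>M$. By (BD), these functions are independent of the first $M$ arrows. The variable $S_w^+(z)$ is a sum of $z$ independent geometric variables on $\N_0$ with mean $r(v)/r(w)$. The same holds for $F_w^+(z)$, with mean $r(w)/r(v)$. For $z>M$,
\begin{equation}\label{eq:free}
S_w(z)=N_w+S_w^+(z-N'_v),\qquad F_w(z)=N'_v+F_w^+(z-N_w),
\end{equation}
and for all $z\ge0$,
\begin{equation}\label{eq:sandwich}
S_w^+\big((z-M)_+\big)\le S_w(z)\le N_w+S_w^+(z).
\end{equation}

A walk restricted to a finite path eventually visits $o^-$. Lemma \ref{lem:cross} therefore gives
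\begin{equation}\label{eq:psiW}
\psi(v)=\PP(W(v)>0).
\end{equation}
It also gives
\[
\theta:=\PP(X\text{ never visits }o^-)=\PP(\{Z>0\}\text{ is infinite}).
\]

\begin{prop}[0-1 law]\label{prop:01}
The walk is a.s.\ transient if $\theta>0$, and a.s.\ recurrent if $\theta=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cross}, the walk is transient if and only if $\{Z^k>0\}$ is infinite for some $k$. The recursion \eqref{eq:rec} is monotone, and $W^k(v)\to\infty$ as $k\to\infty$. So, for any fixed $n$, transience is equivalent to the following event: for some $v\in T_n$ and some $z$, the recursion started from $W(v)=z$ is positive at infinitely many descendants of $v$. This event does not depend on the arrows at levels less than $n$. By Kolmogorov's 0-1 law, transience has probability $0$ or $1$.

If $\theta>0$, this probability is $1$. Conversely, if it is $1$, then the event above has positive probability for some fixed $v\in T_1$ and some fixed $z$. It is independent of $\{S_v(1)\ge z\}$, which has positive probability by \eqref{eq:minor}. Hence $\theta>0$.
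\end{proof}

\section{Branching processes with migration in a varying environment}\label{sec:bp}

Fix a path $v_0,v_1,\dots$ leading away from the root, with $v_0$ arbitrary. Write $r_n=r(v_n)$, $b_n=b(v_n)$ and $N'_n=N'_{v_n}$. Write $S_n,F_n,N_n$ for $S_w,F_w,N_w$ with $w=v_{n+1}$. We study the Markov chain
\[
Z_{n+1}=\big(S_n(Z_n)-b_{n+1}\big)_+ .
\]
If the path is finite, we continue the chain with cookie-free steps and constant resistances. The chain is absorbed at $0$ and is monotone in its initial value. Its natural scales of space and time are
\[
Y_n=r_nZ_n,\qquad t_n=r_0+\dots+r_{n-1}.
\]
For $y\in r_n\N_0$, we write $\PP_{n,y}$ for the law of the chain started from $Y_n=y$. Note that $y>0$ implies $y\ge r_n$.

\subsection{Moments and growth}

\begin{lemma}\label{lem:step}
Let $y=r_nz>0$ and $\Delta=Y_{n+1}-y$. Under $\PP_{n,y}$ the following hold.
\begin{enumerate}
\item $|\E\Delta|\le Cr_n$, and $\E|\Delta|^p\le C_p(r_ny)^{p/2}$ for $p\ge2$.
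\item $\PP(\Delta\ge A\sqrt{r_ny})\ge c_A$ for every $A\ge0$.
\item If $z\le M$, then $\PP(Y_{n+1}=0)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich} and (BR), the difference $Z_{n+1}-S_n^+(z)$ has uniformly bounded moments of each order. The variable $r_{n+1}S_n^+(z)-y$ is a sum of $z$ i.i.d.\ centred terms, whose $p$-th absolute moments are at most $C_pr_n^p$ and whose variance is at least $cr_n^2$. This gives (1).

By \eqref{eq:minor}, it suffices to prove (2) and (3) with $S_n^+$ in place of $S_n$. Then (3) is clear. Part (2) follows from the Berry--Esseen theorem for $z\ge C_A$. For $z<C_A$ it holds because a geometric variable with mean in $[K^{-1},K]$ exceeds any fixed number with probability bounded below.
\end{proof}

By (1) and the binomial formula, $\E_{n,y}Y_{n+1}^p\le y^p+C_pr_ny^{p-1}$ for $p\in\N$. By H\"older's inequality, $\|Y_{n+1}\|_p\le\|Y_n\|_p+C_pr_n$ for any initial law. Hence
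\begin{equation}\label{eq:moments}
(\E_{n,y}Y_m^p)^{1/p}\le y+C_p(t_m-t_n),\qquad m\ge n.
\end{equation}

The next lemma uses a moving barrier, in the manner of Krylov and Safonov \cite{KS}.

\begin{lemma}\label{lem:growth}
Let $A\ge1$, $y>0$ and $m\ge n$, and suppose that $t_m-t_n\le Ay$. Then
\[
\PP_{n,y}\big(Y_m>y/2+A(t_m-t_n)\big)\ge c_A.
\]
\end{lemma}

\begin{proof}
Let $\xi_j=(Y_j-y/2-A(t_j-t_n))_+$. Condition on a value of $Y_j$ for which $\xi_j=x>0$, and put $\Delta'=Y_{j+1}-Y_j-Ar_j$. Then $\xi_{j+1}=(x+\Delta')_+$ and $Y_j\ge\max(y/2,r_j)$. By Lemma \ref{lem:step},
\[
\E\Delta'\ge-C_Ar_j,\qquad \PP\big(\Delta'\ge\sqrt{r_jy/2}\big)\ge c_A .
\]
Since $(x+\Delta')_+^2\ge x^2+2x\Delta'+(\Delta')_+^2$, the inequality of arithmetic and geometric means gives
\[
\E\xi_{j+1}^2\ge x^2-2C_Ar_jx+\tfrac12c_Ar_jy\ge x^2(1-C'_Ar_j/y).
\]
We also have $\E\xi_{j+1}^2\ge c_Ax^2$. Together these two bounds yield $\E\xi_{j+1}^2\ge x^2\exp(-C''_Ar_j/y)$.

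Iterating, $\E_{n,y}\xi_m^2\ge e^{-AC''_A}y^2/4$. By \eqref{eq:moments}, $\E_{n,y}\xi_m^4\le C_Ay^4$. The lemma follows from $\PP(\xi_m>0)\ge(\E\xi_m^2)^2/\E\xi_m^4$.
\end{proof}

Given a starting point $(n,y)$ with $y>0$, put $\sigma_j=y+t_j-t_n$ for $j\ge n$. By (BR) and $r_n\le y$,
\[
\sigma_{j+1}\le(1+K)\sigma_j .
\]
When $\sigma_j\ge2y$, let $j'$ be the last index with $\sigma_{j'}\le\sigma_j/2$. Then $\sigma_{j'}\ge\sigma_j/(2+2K)$. Lemma \ref{lem:growth}, with $\max(2A,4+4K)$ in place of $A$, gives
\begin{equation}\label{eq:double}
\PP_{j',x}(Y_j\ge A\sigma_j)\ge c_A\qquad\text{for all }x\ge\sigma_{j'}/2,\ A\ge1.
\end{equation}

\begin{lemma}\label{lem:poly}
There is an integer $q=q(M,\kappa,K)\ge1$ with the following property. If $s=t_m-t_n\ge y>0$, then for every $A\ge1$,
\[
\PP_{n,y}(Y_m\ge As)\ge c_A(y/s)^q .
\]
\end{lemma}

\begin{proof}
The sequence $m,m',m'',\dots$ stops after at least one and at most $\log_2(2s/y)$ steps, at an index $i$ with $\sigma_i<2y$. Lemma \ref{lem:growth} with $A=1$ gives $\PP_{n,y}(Y_i\ge\sigma_i/2)\ge c$. Now go from $i$ to $m$ along the sequence. Use \eqref{eq:double} with the given $A$ in the last step, and with $A=1$ in all other steps.
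\end{proof}

It will be important that $q$ does not depend on $A$.

\subsection{The size of the process given survival}
We first show that the chain cannot stay small and positive for long. The migration may oscillate on all scales, so we distinguish two cases according to its average. If the average is large, the chain itself grows. Otherwise the backward chain, used on $\Z$ in \cite{BSspeed}, grows, and this forces extinction.

\begin{lemma}\label{lem:linger}
For every $\eps>0$ there is $\eta=\eta(\eps,M,\kappa,K)>0$ such that, for all $n<m$ and all $y$,
\[
\PP_{n,y}\big(0<Y_j<\eta(t_m-t_n)\text{ for all }n\le j\le m\big)\le\eps .
\]
\end{lemma}

\begin{proof}
Put $s=t_m-t_n$. We first prove that
\begin{equation}\label{eq:block}
\PP_{n,y}\big(0<Y_j<s/8\text{ for all }n\le j\le m+1\big)\le1-c .
\end{equation}
We may assume $0<y<s/8$. Let $\tau=\inf\{j\ge n:Z_j\le M\}$. By Lemma \ref{lem:step}(3), it suffices to show that $\PP_{n,y}(\tau\le m)\ge c$ or $\PP_{n,y}(Y_m\ge s/8)\ge c$. Define
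\begin{equation}\label{eq:d}
d_j=r_{j+1}(\E N_j-b_{j+1})-r_j\E N'_j,\qquad d=\sum_{j=n}^{m-1}d_j .
\end{equation}
Note that $|d_j|\le Cr_j$.

\emph{Case 1: $d\ge s/2$.} By \eqref{eq:free}, $\E[Y_{j+1}-Y_j\mid Z_j]\ge d_j$ when $Z_j>M$. Hence
\[
\E_{n,y}Y_{\tau\wedge m}\ge\sum_{j=n}^{m-1}d_j\,\PP_{n,y}(\tau>j)\ge s/2-Cs\,\PP_{n,y}(\tau\le m).
\]
On $\{\tau\le m\}$ we have $Y_\tau\le MKs$. So either $\PP_{n,y}(\tau\le m)\ge c$, or $\E_{n,y}Y_m\ge s/4$. In the second case, \eqref{eq:moments} and the Paley--Zygmund inequality give $\PP_{n,y}(Y_m\ge s/8)\ge c$.

\emph{Case 2: $d<s/2$.} Define backwards
\[
V_m=M+1,\qquad V_j=\max\{M+1,\ 1+F_j(V_{j+1}+b_{j+1})\},\qquad U_j=r_jV_j .
\]
By \eqref{eq:duality}, $\tau>m$ if and only if $Z_n\ge V_n$. The function $F_j$ is independent of $V_{j+1}$, and $V_{j+1}>M$. Therefore \eqref{eq:free} gives
\[
\E U_j\ge\E U_{j+1}+r_j-d_j .
\]
Also $V_j\le M+1+F_j^+(V_{j+1}+M)$ and $U_{j+1}\ge r_j/K$. So
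\[
\E[U_j^2\mid U_{j+1}]\le U_{j+1}^2+Cr_jU_{j+1},
\]
and hence $\|U_j\|_2\le\|U_{j+1}\|_2+Cr_j$. Since $U_m\le Cs$, we have shown, for any value of $d$, that
\begin{equation}\label{eq:dual}
\PP_{n,y}(\tau\le m)=\PP(U_n>y),\qquad \E U_n\ge s-d,\qquad\|U_n\|_2\le Cs .
\end{equation}
For $d<s/2$, the Paley--Zygmund inequality gives $\PP(U_n\ge s/4)\ge c$. This proves \eqref{eq:block}.

The event in the lemma is empty unless $r_j<\eta s$ for all $n\le j\le m$, so assume this. Put $n_0=n$. Given $n_i$, let $n_{i+1}-1$ be the first index $j$ with $t_j-t_{n_i}\ge8\eta s$. As long as $t_m-t_{n_i}\ge10\eta s$, we have $n_{i+1}\le m$ and $t_{n_{i+1}}-t_{n_i}<10\eta s$. Apply \eqref{eq:block} to each block $[n_i,n_{i+1}]$. By the Markov property, the probability in the lemma is at most $(1-c)^{\lfloor1/(10\eta)\rfloor}$.
\end{proof}

For the chain started from $Z_0=1$, we have $\sigma_n=r_0+t_n$, and we put $\varphi_n=\PP(Z_n>0)$.

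\begin{prop}[A single scale]\label{prop:scale}
Let $Z_0=1$. For all $n\ge0$ and $p\ge1$,
\[
\PP(Y_n\ge\sigma_n)\ge c\,\varphi_n,\qquad \E Y_n^p\le C_p\,\sigma_n^p\,\varphi_n .
\]
\end{prop}

\begin{proof}
Put $\chi_n=\PP(Y_n\ge\sigma_n)$. Then $\chi_0=1$. If $n\ge1$ and $\sigma_n<(4+4K)\sigma_0$, then $\chi_n\ge c$ by Lemma \ref{lem:poly} with $A=2$.

For larger $n$ the indices $n'$ and $n''$ are defined. By \eqref{eq:double} there is a constant $c_*>0$ with $\chi_n\ge c_*\chi_{n'}\ge c_*^2\chi_{n''}$. Take $\eta$ from Lemma \ref{lem:linger} for $\eps=c_*^2/2$, and put $\rho=\eta(t_{n'}-t_{n''})$. Then $\rho\ge c\sigma_n$.

If $Z_n>0$, one of two events occurs. The first is that $0<Y_j<\rho$ for all $j\in[n'',n']$. Its probability is at most $\eps\varphi_{n''}$. The second is that $Y_j\ge\rho$ for some $j\in[n'',n']$. At the first such $j$ we have $\sigma_n/2\le t_n-t_j\le CY_j$. By Lemma \ref{lem:growth}, $Y_n\ge\sigma_n$ then holds with conditional probability at least $c$. So the second event has probability at most $C\chi_n$. Thus
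\[
\frac{\varphi_n}{\chi_n}\le C+\frac12\,\frac{\varphi_{n''}}{\chi_{n''}},
\]
and the first assertion follows by induction.

For $n\ge1$ the index $n'$ is defined. The first assertion and \eqref{eq:double} give a constant $C_*$ with $\varphi_{n'}\le C_*\varphi_n$. By \eqref{eq:moments}, absorption at $0$ and Minkowski's inequality,
\[
\|Y_n\|_p\le\|Y_{n'}\|_p+C_p\sigma_n\varphi_{n'}^{1/p},\qquad p\in\N .
\]
So $u_n=\|Y_n\|_p/(\sigma_n\varphi_n^{1/p})$ satisfies $u_0=1$ and $u_n\le C_*^{1/p}(u_{n'}/2+C_p)$. If $p$ is so large that $C_*^{1/p}\le3/2$, then $u_n$ is bounded by a constant depending on $p$. The remaining values of $p$ follow from Jensen's inequality, applied conditionally on $Z_n>0$.
\end{proof}

\subsection{Dependence on the initial population}
Fix a terminal index $\ell$. For $n\le\ell$ put $h_n(y)=\PP_{n,y}(Z_\ell>0)$. This is a nondecreasing function of $y$. In the next proof we select a scale by maximizing a weighted supremum. This device comes from the proof of the backward Harnack inequality for parabolic equations by Fabes, Safonov and Yuan \cite{FSY}.

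\begin{prop}[Doubling]\label{prop:doubling}
If $0<y\le\tilde y$, then $h_n(\tilde y)\le C(\tilde y/y)^q\,h_n(y)$.
\end{prop}

\begin{proof}
For $\rho\ge y$ let
\[
H(\rho)=\max\{h_j(x):\ n\le j\le\ell,\ t_j-t_n\le\rho,\ x\in r_j\N_0,\ x\le\rho\}.
\]
Since $H\le1$, we can choose $\rho\ge y$ at which $\rho^{-q}H(\rho)$ is at least half of its supremum. Then
\begin{equation}\label{eq:maxscale}
H(x)\le2(x/\rho)^qH(\rho)\qquad\text{for all }x\ge y .
\end{equation}
As $h_n(\tilde y)\le H(\tilde y)$, it suffices to show that
\begin{equation}\label{eq:goal}
h_n(y)\ge c(y/\rho)^qH(\rho).
\end{equation}

Let $m$ be the first index with $s:=t_m-t_n>\rho$. Then $s\le(2+2K)\rho$. If $m\ge\ell$, then $h_n(y)\ge\PP_{n,y}(Y_m>0)$, and \eqref{eq:goal} follows from Lemma \ref{lem:poly}.

Suppose that $m<\ell$. Let $(j,x)$ attain the maximum in $H(\rho)$, so that $j<m$. Let $A\ge2+2K$. On the event $\{Y_m>A\rho\}$ we have $h_m(Y_m)\le H(Y_m)$. By the Markov property and \eqref{eq:maxscale},
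\[
H(\rho)=\E_{j,x}h_m(Y_m)\le\max_{x'\le A\rho}h_m(x')+\frac2A\,H(\rho)\,\E_{j,x}(Y_m/\rho)^{q+1}.
\]
By \eqref{eq:moments}, the last expectation is at most $C$. Fix $A=A(M,\kappa,K)$ so large that the last term is at most $H(\rho)/2$. By monotonicity, $h_m(x')\ge H(\rho)/2$ for all $x'\ge A\rho$. Hence
\[
h_n(y)\ge\tfrac12H(\rho)\,\PP_{n,y}(Y_m\ge As),
\]
and Lemma \ref{lem:poly} gives \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:RH}
Let $Z_0=1$ and $n\le\ell$, and put $y_n=r_n\lceil\sigma_n/r_n\rceil$. Then
\[
\varphi_\ell\asymp\varphi_n\,h_n(y_n),\qquad\E\big[h_n(Y_n)^2\big]\le C\varphi_\ell^2/\varphi_n .
\]
\end{cor}

\begin{proof}
By monotonicity and Proposition \ref{prop:doubling},
\[
h_n(y_n)\mathbf 1_{\{Y_n\ge\sigma_n\}}\le h_n(Y_n)\le Ch_n(y_n)(1+Y_n/\sigma_n)^q\mathbf 1_{\{Y_n>0\}} .
\]
Take first and second moments, and use Proposition \ref{prop:scale} and $\varphi_\ell=\E h_n(Y_n)$.
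\end{proof}

\section{Proof of the criterion for transience}\label{sec:criterion}

We return to the process $Z$ on the tree and put $\varphi(v)=\PP(Z(v)>0)$. By \eqref{eq:rec}, \eqref{eq:psiW} and Lemma \ref{lem:step}(2),
\begin{equation}\label{eq:phipsi}
\varphi(v)\le\psi(v)\le\varphi(v^-)\le C\varphi(v),\qquad v\ne o .
\end{equation}
Also $\varphi(o)=\psi(o)=1$.

Let $\Cp_n(R)$ be the effective conductance from $o^-$ to $T_n$ in the network with resistances $R(v)-R(v^-)$. It decreases to $\Cp(R)$. By Thomson's principle (see \cite{LP}),
\begin{equation}\label{eq:thomson}
\frac1{\Cp_n(R)}=\min_\mu\sum_{x,y\in T_n}\mu(x)\mu(y)R(x\wedge y),
\end{equation}
where $\mu$ runs over probability measures on $T_n$. In particular, comparable functions $R$ have comparable capacities.

Let $\theta_n$ be the probability that $Z(x)>0$ for some $x\in T_n$. It decreases to $\theta$. By Proposition \ref{prop:01} and \eqref{eq:phipsi}, Theorem \ref{thm:main} follows once we show that $\theta_n\asymp\Cp_n(1/\varphi)$. Fix $n$ for the rest of the section.

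\subsection{The lower bound}
Let $x\ne y$ be in $T_n$. Let $w_1\le x$ and $w_2\le y$ be the corresponding children of $x\wedge y$. Given $Z(w_1)$ and $Z(w_2)$, the events $\{Z(x)>0\}$ and $\{Z(y)>0\}$ are independent. By the Cauchy--Schwarz inequality, Corollary \ref{cor:RH} and \eqref{eq:phipsi},
\begin{align*}
\PP(Z(x)>0,\,Z(y)>0)&=\E\big[\PP(Z(x)>0\mid Z(w_1))\,\PP(Z(y)>0\mid Z(w_2))\big]\\
&\le\frac{C\varphi(x)\varphi(y)}{\sqrt{\varphi(w_1)\varphi(w_2)}}\le\frac{C'\varphi(x)\varphi(y)}{\varphi(x\wedge y)} .
\end{align*}
The resulting bound also holds for $x=y$.

Let $\mu$ be the minimizer in \eqref{eq:thomson} for $R=1/\varphi$, and put
\[
\Xi=\sum_{x\in T_n}\mu(x)\mathbf 1_{\{Z(x)>0\}}/\varphi(x).
\]
Then $\E\Xi=1$ and $\E\Xi^2\le C/\Cp_n(1/\varphi)$. Hence $\theta_n\ge\PP(\Xi>0)\ge c\Cp_n(1/\varphi)$.

\subsection{The upper bound}
A first moment bound is not enough at criticality. We adapt the induction that Marchal \cite{Mar} used for independent percolation. It turns out to need only a weak form of positive correlation.

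We consider only vertices $v$ such that $v\le x$ for some $x\in T_n$. Let $B_v$ be the event that $Z(x)>0$ for some such $x$. For $|v|<n$ and a set $I$ of children of $v$, put
\[
B_I=\bigcup_{w\in I}B_w,\qquad\beta(I)=\PP(B_I\mid Z(v)>0).
\]

\begin{lemma}\label{lem:corr}
There is $\gamma=\gamma(M,\kappa,K)\in(0,1)$ such that, for all disjoint sets $I,J$ of children of $v$,
\[
\beta(I\cup J)\le\beta(I)+\beta(J)-\gamma\beta(I)\beta(J).
\]
\end{lemma}

\begin{proof}
By monotonicity, $B_w=\{S_w(Z(v))\ge\Theta_w\}$, where $\Theta_w\ge1$ depends only on the arrows at $w$ and its descendants. Let $\Q$ be the conditional law given $Z(v)>0$, after the unforced arrows at $v$ are replaced by i.i.d.\ arrows with law $\pi(v,\cdot)$.

Under $\Q$, generate these arrows from independent Poisson processes with rates $\pi(v,u)$, one for each neighbour $u$ of $v$. Let $\Gamma$ be the time of the $Z(v)$-th point of the process of $v^-$. Given $\Gamma$, the events $B_I$ and $B_J$ are independent, and their conditional probabilities are nondecreasing in $\Gamma$. By Chebyshev's association inequality and \eqref{eq:minor},
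\[
\PP(B_I\cap B_J\mid Z(v)>0)\ge\kappa^M\Q(B_I\cap B_J)\ge\kappa^M\Q(B_I)\Q(B_J).
\]

It remains to show that $\beta(I)\le C\,\Q(B_I)$. By \eqref{eq:sandwich},
\[
B_I\subset\bigcup_{w\in I}\{S_w^+(Z(v))\ge\Theta_w\}\ \cup\ \bigcup_{w\in I}\{N_w>0,\ S_w^+(Z(v))\ge\Theta_w-M\}.
\]
Given $Z(v)>0$, the first union has probability $\Q(B_I)$. For $z\ge1$, the negative binomial law satisfies
\[
\PP(S_w^+(z)=k+1)\ge\PP(S_w^+(z)=k)/(1+K).
\]
Moreover, $N_w$ is independent of $(S_w^+,Z(v),\Theta_w)$. So the term of index $w$ in the second union has conditional probability at most $\PP(N_w>0)(1+K)^M\Q(B_w)$. Since $\sum_w\PP(N_w>0)\le M$, we obtain $\beta(I)\le(1+M(1+K)^M)\Q(B_I)$.
\end{proof}

Put $g(s)=-\frac12\log(1-\gamma s)$ for $s\in[0,1]$. Lemma \ref{lem:corr} says that
\begin{equation}\label{eq:subadd}
g(\beta(I\cup J))\le g(\beta(I))+g(\beta(J)).
\end{equation}
The function
\[
G(s)=s+\frac s{g(s)}=s+\frac2\gamma\int_0^1(1-\gamma s)^t\,dt
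\]
is nonincreasing on $(0,1]$, because $G'(s)=1-2\int_0^1t(1-\gamma s)^{t-1}dt\le0$.

Give the edges the resistances $1/\varphi(w)-1/\varphi(w^-)$. Let $\mathcal R(v)$ be the effective resistance from $v$ to $T_n$ within the subtree of $v$. We claim that
\begin{equation}\label{eq:marchal}
\mathcal R(v)\le\frac1{\varphi(v)\,g\big(\PP(B_v)/\varphi(v)\big)} .
\end{equation}
For $v\in T_n$ the left side is $0$. Suppose that the claim holds for every child $w$ of $v$. Since $\varphi(w)\le\varphi(v)$,
\begin{align*}
\mathcal R(w)+\frac1{\varphi(w)}&\le\frac{G(\PP(B_w)/\varphi(w))}{\PP(B_w)}\le\frac{G(\PP(B_w)/\varphi(v))}{\PP(B_w)}\\
&=\frac1{\varphi(v)}+\frac1{\varphi(v)\,g(\beta(\{w\}))} .
\end{align*}
So the branch from $v$ through $w$ has conductance at least $\varphi(v)g(\beta(\{w\}))$. Summing over $w$ and using \eqref{eq:subadd} gives \eqref{eq:marchal} for $v$.

At the root, since $g(s)\ge\gamma s/2$,
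\[
\frac1{\Cp_n(1/\varphi)}=1+\mathcal R(o)\le1+\frac2{\gamma\theta_n}\le\frac3{\gamma\theta_n}.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Ruin probabilities}\label{sec:ruin}

We use the notation of Section \ref{sec:bp} for a path with $v_0=o$. By \eqref{eq:phipsi}, $\psi(v_n)\asymp\varphi_n$. In the first two proofs $r\equiv1$, so $Y_n=Z_n$ and $\sigma_n=n+1$.

\begin{proof}[Proof of Theorem \ref{thm:const}]
Note that $|\delta|\le M$. The sequence $W_n=W(v_n)$ is a Markov chain. Let $n\ge1$ and $W_n=z>2M$. By \eqref{eq:free}, the increment $\Delta=W_{n+1}-z$ satisfies
\[
\E\Delta=\E N_n-\E N'_n-b_n=\delta,\qquad\E\Delta^2=2z+O(1),\qquad\E|\Delta|^p\le C_pz^{p/2}\quad(p\ge2).
\]
Put $\Lambda(z)=\sum_{k=1}^zk^{-\delta}$ and
\[
f_\pm(z)=\int_0^z(1+x)^{-\delta}\exp\big(\pm4(1+x)^{-1/4}\big)\,dx .
\]
The functions $f_\pm$ are increasing, and $f_\pm\asymp\Lambda$ on $\N_0$. Also
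\[
\frac{f_\pm''(z)}{f_\pm'(z)}=-\frac\delta{1+z}\mp(1+z)^{-5/4},\qquad|f_\pm'''(z)|\le\frac{Cf_\pm'(z)}{(1+z)^2}.
\]
Apply Taylor's formula on $\{|\Delta|\le z/2\}$. The complement of this event contributes less than any power of $z$, by the moment bounds. We get
\[
\E f_\pm(z+\Delta)-f_\pm(z)=f'_\pm(z)\big(\mp z^{-1/4}+O(z^{-1/2})\big).
\]
Fix a constant integer $z_0>2M$ such that, for $z>z_0$, this is negative for $f_+$ and positive for $f_-$.

From a state in $[1,z_0]$, the expected increment of $f_+$ is at most $C$, and the chain is absorbed in one step with probability at least $\kappa^M2^{-z_0}$. So the expected number of visits to $[1,z_0]$ is bounded, and $\E f_+(W_n)\le C$. On the other hand, $(f_-(W_n)-f_-(z_0))_+$ is a submartingale for $n\ge1$. Its mean at $n=1$ is at least $c$, by \eqref{eq:minor}. Therefore $\E\Lambda(W_n)\asymp1$.

Next, $Z_n\le W_n\le Z_n+M$ and $\Lambda(z)\le C(1+z/(n+1))^{M+1}\Lambda(n+1)$. So Proposition \ref{prop:scale} and \eqref{eq:phipsi} give $\E\Lambda(W_n)\asymp\psi(v_n)\Lambda(n+1)$. Hence $1/\psi(v_n)\asymp\Lambda(n+1)$. The criterion now follows from Theorem \ref{thm:main} and \eqref{eq:thomson}.
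\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vary}]
We may assume $\delta_0\ge0$. In this proof constants may depend on $\delta_0$. Let the path end at $v=v_\ell$. In \eqref{eq:d} we have $d_j=\delta(v_{j+1})+b_j-b_{j+1}$ for $j<\ell$, and $d_j=0$ afterwards. So any $s$ consecutive terms $d_j$ have sum at most $\delta_0s+C$.

\emph{Step 1: polynomial decay.} By \eqref{eq:dual}, the Paley--Zygmund inequality and Lemma \ref{lem:step}(3), the following holds for $s\ge C$. From any time and any value below $(1-\delta_0)s/4$, the chain is absorbed within $s+1$ steps with probability at least $c$.

Start from $Z_j=1$ and let $k\ge1$. Given $Z_{j+k}>0$, we have $Z_{j+k}\le Ck$ with probability at least $1/2$, by Proposition \ref{prop:scale}. So for a constant integer $L\ge2$,
\[
\PP_{j,1}(Z_{j+Lk}>0)\le(1-c)\,\PP_{j,1}(Z_{j+k}>0).
\]
Consequently there is a constant $\eps\in(0,1)$ with $\PP_{j,1}(Z_{j+k}>0)\le C(1+k)^{-\eps}$ for all $j,k\ge0$.

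Now let $j\le\ell$ and $k=\min(j,\ell-j)$. Apply in turn Proposition \ref{prop:doubling}, Corollary \ref{cor:RH} for the path starting at $v_j$, and Lemma \ref{lem:growth} with $A=1$. This gives
\begin{equation}\label{eq:small}
h_j(M)\le Ch_j(1)\le\frac{C'h_{j+k}(k+1)}{(1+k)^{\eps}}\le\frac{C''h_j(j+1)}{(1+k)^{\eps}} .
\end{equation}

\emph{Step 2: a generating function.} Define $V_\ell=1$ and $V_j=1+F_j(V_{j+1}+b_{j+1})$. By \eqref{eq:duality}, $\PP(V_j\le z)=h_j(z)$. For $1\le j\le\ell$ put $s_j=j/(j+1)$ and
\[
\Phi_j=\E s_j^{V_j-1}=(1-s_j)\sum_{z\ge1}s_j^{z-1}h_j(z).
\]
Then $\Phi_\ell=1$. By monotonicity and Proposition \ref{prop:doubling}, $\Phi_j\asymp h_j(j+1)$.

A geometric variable with mean $1$ has generating function $1/(2-s)$, and $1/(2-s_j)=s_{j+1}$. So for $z>M$, \eqref{eq:free} gives
\[
\E s_j^{F_j(z+b_{j+1})}=s_{j+1}^{z}\,\E\big[s_j^{N'_j}s_{j+1}^{b_{j+1}-N_j}\big]=s_{j+1}^{z-1}\Big(1-\frac{1-d_j}j+O(j^{-2})\Big).
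\]
For $1\le z\le M$, the first and the last of these expressions both equal $1+O(1/j)$. Averaging over $z=V_{j+1}$,
\[
\Phi_j=\Big(1-\frac{1-d_j}j+O(j^{-2})\Big)\Phi_{j+1}+O\big(h_{j+1}(M)/j\big).
\]
By \eqref{eq:small}, for $1\le j<\ell$,
\[
\frac{\Phi_j}{\Phi_{j+1}}=1-\frac{1-d_j}j+e_j,\qquad|e_j|\le\frac Cj\big(j^{-\eps}+(\ell-j)^{-\eps}\big).
\]
In particular $\sum_j|e_j|\le C$, uniformly in $\ell$.

Choose a constant $j_0$ such that these ratios are at least $1/2$ for $j\ge j_0$. For $\ell>j_0$, Corollary \ref{cor:RH} gives $\varphi_\ell\asymp h_{j_0}(j_0+1)\asymp\Phi_{j_0}$. Therefore
\[
\varphi_\ell\asymp\frac1\ell\exp\Big(\sum_{j=1}^{\ell-1}\frac{d_j}j\Big)\asymp\frac{\mathfrak c(v_\ell)}{1+\ell}.
\]
In the last step we used that $\sum_j(b_j-b_{j+1})/j$ is bounded, by summation by parts. For $\ell\le j_0$ both sides are of order $1$.

Finally, for $u\le v$ we have
\[
\frac{\mathfrak c(v)}{\mathfrak c(u)}\le C\Big(\frac{1+|v|}{1+|u|}\Big)^{\delta_0},
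\]
and the left side is at least $c$ when $|u|\ge|v|/2$. Since $\delta_0<1$, it follows that
\[
\sum_{u\le v}\frac1{\mathfrak c(u)}\asymp\frac{1+|v|}{\mathfrak c(v)}\asymp\frac1{\psi(v)}.
\]
Theorem \ref{thm:main} and \eqref{eq:thomson} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dig}]
The ruin probabilities of the digging walk are known \cite{CHK}, and we recall the computation. Write $R_k=R(v_k)$. When the restricted walk first visits $v_k$, $k\ge1$, no cookies remain at $v_0,\dots,v_{k-1}$. The walk is sent back to $v_{k-1}$ a total of $M$ times. Each time, it returns to $v_k$ before hitting $o^-$ with probability $R_{k-1}/R_k$. It then reaches $v_{k+1}$ before $o^-$ with probability $R_k/R_{k+1}$. Hence, by (BR),
\[
1/\psi(v_n)=R_nR_{n-1}^M\asymp R_n^{M+1},\qquad n\ge1,
\]
and Theorem \ref{thm:main} applies. If $r(v)=\lambda^{-|v|}$ with $\lambda<1$, then $R_n^{M+1}$ is comparable to $\sum_{k\le n}\lambda^{-(M+1)k}$, with constants depending on $\lambda$ and $M$.
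\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

\subsection{Remarks}
\begin{enumerate}
\item Theorem \ref{thm:main} applies both to the annealed law and to almost every fixed environment. So the network built from the quenched ruin probabilities a.s.\ has the same type as the one built from the annealed ruin probabilities.
\item Assumption (ELL) allows cookies that force a step to the parent only at the start of a stack. On regular trees, Basdevant and Singh \cite{BS} allow such cookies in any position. Those stacks are not covered here.
\end{enumerate}

\subsection{Open problems}
Without cookies, Theorem \ref{thm:main} holds for arbitrary resistances.

\begin{problem}
Does Theorem \ref{thm:main} hold without (BR) when $b\equiv0$?
\end{problem}

Theorem \ref{thm:main} also applies when the drift takes values on both sides of $1$, but we have not computed $\psi$ in that case.

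\begin{problem}
Let $r\equiv1$. Find an expression for $\psi(v)$, up to constant factors, in terms of an arbitrary bounded sequence of drifts $(\delta(u))_{o<u\le v}$.
\end{problem}

\end{document}
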